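\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{A Computational Barrier for Shotgun Assembly\\ of Erd\H{o}s-R\'enyi Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph shotgun assembly, a graph must be rebuilt from its local neighborhoods. For $G(n,p)$ with $p=n^{-\alpha}$, the $1$-neighborhoods determine the graph when $\alpha<\frac12$, but efficient algorithms were known only for $\alpha<\frac13$. We prove that, for a broad class of estimators, assembly that tolerates a few errors has a statistical-computational gap. Suppose that a fraction $n^{-\delta}$ of the neighborhoods are replaced by independent samples, where $\delta>0$ is a small absolute constant. Almost all edges can still be recovered for every $\alpha<\frac12$. Yet for $\frac12-\delta\le\alpha<\frac12$, no sum of arbitrary functions of $n^{\delta}$ neighborhoods estimates an edge asymptotically better than a constant does. We also give a polynomial-time algorithm for $\frac13\le\alpha<\frac{10}{29}$, which looks at two neighborhoods at a time. The limit of these estimators therefore lies strictly between $\frac13$ and $\frac12$.
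\end{abstract}

\section{Introduction}
Shotgun assembly is the task of rebuilding a large structure from small overlapping pieces, without being told how the pieces overlap. The name comes from DNA sequencing. Mossel and Ross \cite{MR} posed the problem for random graphs, where the pieces are the neighborhoods of the vertices.

We recall the setting for radius $1$. Let $G$ be a graph on $[n]$ with adjacency matrix $A$, and let $N(w)$ be the set of neighbors of $w$. For each $w$ we observe the subgraph induced by $w$ and $N(w)$, in which only $w$ is labeled. Equivalently, we observe the isomorphism class $Y_w$ of $G[N(w)]$, which we call the \emph{neighborhood} of $w$. The graph is \emph{exactly reconstructable} if no other graph on $[n]$ has the same sequence $(Y_1,\dots,Y_n)$.

Let $G\sim G(n,p)$. Gaudio and Mossel \cite{GM} showed that, with high probability, $G$ is exactly reconstructable when $p=n^{-\alpha}$ with $0<\alpha<\frac13$, and is not reconstructable when $\frac12<\alpha<1$. Their positive result uses a fingerprinting idea from \cite{YSG}. The graph induced by the common neighbors of two adjacent vertices can be seen from both of them, and for $\alpha<\frac13$ it identifies the edge. This method runs in polynomial time, as noted in \cite{HT}. Huang and Tikhomirov then closed the gap between the two exponents.

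\begin{theorem}[\cite{HT}]\label{thm:HT}
There are constants $C,c>0$ such that if $n^{-1/2}\log^C n\le p\le c$, then $G(n,p)$ is exactly reconstructable from its $1$-neighborhoods with high probability.
\end{theorem}

The proof of Theorem \ref{thm:HT} shows that the solution is unique, but offers no efficient way to find it. Gaudio and Mossel asked in which regimes reconstruction can be done efficiently \cite[Open Problem 2]{GM}. For $1$-neighborhoods and $\frac13\le\alpha<\frac12$, we know of no earlier efficient algorithm and no earlier evidence against one. In this paper, we give an algorithm at one end of this range and a lower bound at the other.

\subsection{Main Results}
We allow a few neighborhoods to be wrong. Let $Q$ be the law of $Y_1$. In the \emph{$\epsilon$-corrupted} model we observe $\tY_1,\dots,\tY_n$. Independently for each $w$, the observation $\tY_w$ equals $Y_w$ with probability $1-\epsilon$, and otherwise is a fresh sample from $Q$. In the second case we call $w$ corrupted. The original problem is the case $\epsilon=0$.

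An estimator has \emph{degree} at most $D$ if it has the form
\[
f=\sum_{S\subseteq[n],\ |S|\le D} f_S\big((\tY_w)_{w\in S}\big),
\]
where the $f_S$ are arbitrary real functions. This is the coordinate degree of \cite{Hop,Kun}, with a whole neighborhood counted as one coordinate. The fingerprint method of \cite{GM} and the overlap method of \cite{MR} decide each edge by a function of degree $2$. The class also covers polynomials of degree $D$ in the adjacency matrices of the neighborhoods, averaged over their labelings. Let
\[
\MMSE_D=\inf\big\{\E(f-A_{12})^2 : f \text{ has degree at most } D\big\}.
\]
The constant estimator has error $p(1-p)$, and $\MMSE_n$ is the error of the best estimator of any kind.

We first show that efficient reconstruction is possible beyond $\alpha=\frac13$ (Section \ref{sec:positive}). The algorithm fingerprints an edge by counting small tree components among the common neighbors of its endpoints.

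\begin{theorem}\label{thm:alg}
Let $p=n^{-\alpha}$ for $\frac13\le\alpha<\frac{10}{29}$. There is a polynomial-time algorithm that, with high probability, outputs exactly the edges of $G$ between uncorrupted vertices. In particular, it exactly reconstructs $G$ when $\epsilon=0$. Moreover, $\MMSE_2=o(p)$ whenever $\epsilon=o(1)$.
\end{theorem}

Next, if computation is unrestricted, corruption does not move the exponent $\frac12$.

\begin{theorem}\label{thm:info}
Suppose that $np^2\ge\log^4 n$, $p=o(1)$ and $\epsilon=o(1)$. Then $\MMSE_n=o(p)$.
\end{theorem}

Our main result is that estimators of low degree stop short of this exponent (Sections \ref{sec:lower} and \ref{sec:cumulants}).

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that the following holds for large $n$. If $n^{-1/2}\le p\le n^{-1/2+\delta}$, $\epsilon\ge n^{-\delta}$ and $D\le n^{\delta}$, then
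\[
\MMSE_D\ge(1-n^{-\delta})\,p(1-p).
\]
\end{theorem}

Take $\epsilon=n^{-\delta}$ and $\frac12-\delta\le\alpha<\frac12$. By Theorem \ref{thm:info}, the data determine almost all of the graph. By Theorem \ref{thm:main}, an estimator that combines arbitrary computations on all sets of $n^\delta$ neighborhoods learns essentially nothing about an edge.

Theorem \ref{thm:main} is an unconditional bound for a class of estimators. Such bounds are a standard form of evidence for average-case hardness, but they do not rule out all polynomial-time algorithms, and the heuristic behind them has exceptions \cite{HW}. The theorem also does not cover $\epsilon=0$. Our corruption is the resampling noise that appears in the low-degree conjecture of \cite{Hop}, applied at a vanishing rate. We make no attempt to optimize $\delta$.

We outline the proof. It suffices to find a random variable of small variance that has nearly the same correlation as $A_{12}$ with every low-degree estimator. We build it from the corrupted neighborhoods, weighting them by joint cumulants of the true ones. A coupling shows that the cumulant of $k$ neighborhoods comes only from configurations in which they are all linked by shared edges. We then compare the probability of each configuration with the trace that it leaves in the individual neighborhoods. The comparison is tight for certain dense subgraphs, such as $K_5$, and a combinatorial inequality (Lemma \ref{lem:comb}) shows that linking such subgraphs together always costs a power of $n$.

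\subsection{Related work}
Johnston, Kronenberg, Roberts and Scott \cite{JKRS} showed that reconstruction from $1$-neighborhoods fails for $n^{-3/2}\ll p\le\sqrt{\log n/(25n)}$. They also located the thresholds for radius at least $3$, and gave an efficient algorithm for radius $2$ that works slightly beyond $\alpha=\frac23$. Chen \cite{Chen} proved that the threshold for radius $2$ is $n^{-3/4}$ up to logarithmic factors.

Our proof of Theorem \ref{thm:info} follows the first three steps of \cite{HT}. It is shorter because we need only approximate recovery and, as in \cite{Chen}, compare two typical graphs. The use of cumulants to bound low-degree estimation is due to Schramm and Wein \cite{SW}, and the dual point of view is developed by Sohn and Wein \cite{SoW}. Cumulant bounds for other problems with hidden permutations appear in \cite{EGV}. Removing atypically dense subgraphs is also a step in the lower bound for correlated random graphs in \cite{DDL}. Our setting differs in that each coordinate is a large graph, and any two coordinates are dependent.

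\subsection{Preliminaries}
We write $|F|$ and $e(F)$ for the numbers of vertices and edges of a graph $F$, and we set $\lambda=np^2$. The \emph{cone} over $F$ with apex $w\notin F$ is obtained by joining $w$ to every vertex of $F$. We write $P_S$ for the law of $Y_S=(Y_w)_{w\in S}$.

\begin{lemma}[Chernoff Bound \cite{MU}]
If $X$ is binomial with mean $m$, then $\Pp(|X-m|\ge t)\le 2e^{-t^2/(3m)}$ for $0\le t\le m$, and $\Pp(X\ge t)\le(em/t)^t$ for $t\ge m$.
\end{lemma}

For a set partition $\Pi$, let $\mu(\Pi)=(-1)^{|\Pi|-1}(|\Pi|-1)!$. The sum of $|\mu(\Pi)|$ over the partitions of a $k$-element set is at most $k^k$. The joint cumulant of a family $(\zeta_i)$ of random variables is $\sum_\Pi\mu(\Pi)\prod_{B\in\Pi}\E\prod_{i\in B}\zeta_i$. The following standard facts come from M\"obius inversion on the partition lattice.

\begin{lemma}[see \cite{Speed}]\label{lem:mobius}
(a) Writing $\kappa$ for the joint cumulant, we have
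\[
\E\Big[\zeta_0\prod_{i\in S}\zeta_i\Big]=\sum_{T\subseteq S}\kappa\big(\zeta_0,(\zeta_i)_{i\in T}\big)\,\E\prod_{i\in S\setminus T}\zeta_i .
\]
(b) If $\Sigma$ is a partition with at least two blocks, then $\sum_\Pi\mu(\Pi)\Phi(\Pi\wedge\Sigma)=0$ for every function $\Phi$. Here $\wedge$ denotes the common refinement.
\end{lemma}

\section{Reconstruction from $1$-neighborhoods}\label{sec:positive}
Let $\mathcal F$ be the set of unlabeled trees with between $2$ and $9$ vertices. The \emph{fingerprint} of an edge $uv$ records, for each $F\in\mathcal F$, the number of components of $G[N(u)\cap N(v)]$ isomorphic to $F$. The numbers of trees on $2,\dots,9$ vertices are $1,1,2,3,6,11,23,47$, so
\[
\gamma:=\frac12\sum_{F\in\mathcal F}\big(|F|-(3|F|-1)\alpha\big)=374-1075\alpha .
\]
The condition $\alpha<\frac{10}{29}$ is equivalent to $\gamma>4-2\alpha$.

\begin{lemma}\label{lem:finger}
Let $\frac13\le\alpha<\frac{10}{29}$. Conditioned on two distinct pairs $uv$ and $u'v'$ being edges, their fingerprints agree with probability $O(n^{-\gamma})$. The same holds for edges of two independent copies of $G$.
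\end{lemma}
\begin{proof}
Expose all pairs meeting $\{u,v,u',v'\}$ and all pairs inside $N(u')\cap N(v')$. This determines the fingerprint of $u'v'$ and the set $C=N(u)\cap N(v)$. Let $Z$ consist of the vertices of $C$ that are equal or adjacent to a vertex of $\{u',v'\}\setminus\{u,v\}$. For independent copies, let $Z=\emptyset$. No pair inside $C\setminus Z$ has been exposed.

We discard events of probability $n^{-\omega(1)}$. Thus $|C|=(1+o(1))\lambda$. Since $np^3\le1$, any three vertices have at most $\log^2n$ common neighbors, so $O(\log^4n)$ vertices of $C$ are equal or adjacent to a vertex of $Z$. The graph $G[C\setminus Z]$ has $O(\lambda)$ edges and $\Omega(\lambda)$ isolated vertices. The last claim follows from Azuma's inequality, after conditioning on the number of edges.

Now condition on the components of $G[C]$ that meet $Z$ or are not trees on at most $9$ vertices. There remain $m=\Theta(\lambda)$ vertices. Let $N_F$ count the components of type $F$ among them, where $F$ ranges over $\mathcal F$ and the one-vertex tree. There are $m!/\prod_F N_F!\,\mathrm{aut}(F)^{N_F}$ forests with given counts. Hence, for any $t>0$, the $N_F$ are distributed as independent Poisson variables with means
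\[
\rho_F=\frac{t^{|F|}}{\mathrm{aut}(F)}\Big(\frac p{1-p}\Big)^{|F|-1},
\]
conditioned on $\sum_F|F|N_F=m$. Choose $t$ so that $\sum_F|F|\rho_F=m$. As $mp=O(1)$, we get $t=\Theta(m)$ and $\rho_F=\Theta(n^{|F|-(3|F|-1)\alpha})=O(t)$.

The conditioning event has probability $\Omega(t^{-1/2})$. Indeed, by Chebyshev's inequality the terms with $|F|\ge2$ sum to within $O(\sqrt t)$ of their mean with probability at least $\frac12$, and the number of isolated vertices then takes the required value with probability $\Omega(t^{-1/2})$. A Poisson variable with mean $\rho$ has atoms of mass at most $\rho^{-1/2}$. So each value of $(N_F)_{F\in\mathcal F}$ has conditional probability $O(\prod_{F\in\mathcal F}\rho_F^{-1/2})=O(n^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The fingerprints of the edges at $w$ can be read from $Y_w$ in polynomial time. Compute this list from each $\tY_w$, and join two vertices if their lists have a common entry. Every edge between uncorrupted vertices is found. View each corrupted neighborhood as coming from its own independent copy of $G$. By Lemma \ref{lem:finger}, a given pair is joined for any other reason with probability $O(n^2p^2n^{-\gamma})=o(n^{-2})$. A union bound proves the first claim. The indicator that $1$ and $2$ are joined has degree $2$ and error at most $2\epsilon p+o(n^{-2})$.
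\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Let $G'$ be drawn from the posterior law of $G$ given $\tY$, conditionally independently of $G$. By symmetry, $\MMSE_n=\E|E(G)\setminus E(G')|/\binom n2$. Since $e(G)$ is concentrated, it suffices to show that $|E(G)\setminus E(G')|=o(n^2p)$ with high probability.

The pairs $(G,\tY)$ and $(G',\tY)$ have the same law. So with high probability both graphs have all degrees $(1+o(1))np$ and all codegrees $(1+o(1))\lambda$, and they have the same neighborhood at every vertex of a set $O$ of size $n-o(n)$. For $w\in O$, fix an isomorphism $\sigma_w$ from $G[N_G(w)]$ to $G'[N_{G'}(w)]$. A \emph{square} is a tuple $(w,w',z,z')$ of distinct vertices with $w,w'\in O$ and $z,z'\in N_G(w)\cap N_G(w')$. It is \emph{split} if $\sigma_w\{z,z'\}\ne\sigma_{w'}\{z,z'\}$.

We claim that for fixed $c>0$, with high probability fewer than $cn^2\lambda^2$ squares are split. Suppose there are more, and keep each vertex of $O$ with probability $\tau=\log^{-2}n$. Since $\tau\lambda\ge\log^2n$, some outcome $U$ has the following properties: $|U|\le2\tau n$; in both graphs, any two vertices have at most $2\tau\lambda$ common neighbors in $U$; and at least $c\tau^2n^2\lambda^2/2$ split squares have $w,w'\in U$.

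Each of these squares gives two distinct pairs, $\sigma_w\{z,z'\}$ and $\sigma_{w'}\{z,z'\}$, that are both edges or both non-edges of $G'$. A given pair arises from at most $16\tau^2\lambda^2$ of the squares. So we can greedily select $cn^2/64$ such constraints with no pair in common. The constraints depend only on $U$ and the partial maps $(\sigma_w)_{w\in U}$, for which there are $\exp(O(n^2p/\log n))$ choices. For each choice, $G'\sim G(n,p)$ satisfies them with probability at most $(1-p)^{cn^2/64}$. A union bound proves the claim.

We may therefore assume that $o(n^2\lambda^2)$ squares are split. If $\sigma_w(z)\ne\sigma_{w'}(z)$, then $(w,w',z,z')$ is split for all but at most one $z'$. Hence there are $o(n^3p^2)$ such triples $(w,w',z)$. Let $\psi(z)$ be the most frequent value of $\sigma_w(z)$ over $w\in N_G(z)\cap O$, and let $m_z$ count the $w$ that give another value. At least $m_z^2$ of the triples involve $z$, so $\sum_zm_z=o(n^2p)$ by the Cauchy--Schwarz inequality.

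Call an ordered edge $(w,z)$ of $G$ \emph{good} if $w\in O$ and $\sigma_w(z)=\psi(z)$. All but $o(n^2p)$ ordered edges are good. Call an edge $zz'$ \emph{preserved} if $(w,z)$ and $(w,z')$ are good for some $w$. In that case $\psi(z)\psi(z')\in E(G')$. Every edge lies in $(1+o(1))\lambda$ triangles, so double counting shows that all but $o(n^2p)$ edges are preserved.

Consequently, all but $o(n)$ vertices $w$ have at least $np/2$ neighbors $z$ for which $(w,z)$ is good and $wz$ is preserved. The vertices $\psi(z)=\sigma_w(z)$ are then distinct, and are adjacent in $G'$ to both $w$ and $\psi(w)$. Since $\lambda=o(np)$, this forces $\psi(w)=w$. So all but $o(n^2p)$ edges of $G$ are preserved and fixed by $\psi$, and these are edges of $G'$.
\end{proof}

\section{Failure of low-degree estimators}\label{sec:lower}
From now on $\delta$ is a small absolute constant and $n$ is large in terms of $\delta$. The constants in $O(\cdot)$ are absolute. We set
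\[
D=\lfloor n^\delta\rfloor,\qquad \epsilon=n^{-\delta},\qquad L=n^{5\delta},\qquad \theta=200\delta,
\]
and note that $1\le\lambda\le n^{2\delta}$. These values of $D$ and $\epsilon$ suffice: averaging an estimator over additional corruption increases neither its degree nor its error.

\subsection{Typical neighborhoods}
A graph $y$ is \emph{typical} if
\begin{itemize}
\item[(T1)] $\big||y|-np\big|\le L\sqrt{np}$;
\item[(T2)] its maximum degree is at most $L$;
\item[(T3)] every subgraph $F$ with $|F|\le2L$ satisfies $e(F)-|F|<2+\theta(|F|+1)$.
\end{itemize}
Let $\cT$ be the set of typical graphs, and let $\cB=\{w:Y_w\notin\cT\}$.

\begin{lemma}\label{lem:bad}
For $1\le j\le D$ we have $\E\binom{|\cB|}{j}\le n^{-30\delta j}$. In particular, $Q(\cT^c)\le1/n$.
\end{lemma}
\begin{proof}
By the Chernoff bound, (T1) and (T2) hold at all vertices except with probability $e^{-L/2}$. This event contributes at most $n^je^{-L/2}\le n^{-j}$.

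Let $\phi(K)=e(K)-(2+\theta)|K|$. If $Y_w$ fails (T3), then $G$ contains a cone with apex $w$, at most $2L+1$ vertices and $\phi\ge0$. Among the cones with apex $w$ inside it, let $K_w$ maximize $\phi$. Every subgraph $K'$ of $K_w$ has $\phi(K')\le\phi(K_w)$. Indeed, either $|K'|\le2$ and $\phi(K')\le0$, or completing $K'$ to a cone with apex $w$ does not decrease $\phi$. Since $\phi(U\cup K_w)=\phi(U)+\phi(K_w)-\phi(U\cap K_w)$, every union of the graphs $K_w$ has $\phi\ge0$.

Thus any $j$ vertices that fail (T3) lie in a subgraph with $s$ vertices and at least $(2+\theta)s$ edges, for some $j\le s\le L^2$. The expected number of such $j$-sets is at most
\[
\sum_{s\ge j}(2n)^s(L^4p)^{(2+\theta)s}\le\sum_{s\ge j}\big(2n^{-37\delta}\big)^s. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
Let $|S|\le D$, let $\Pi$ be a partition of $S$, and let $y\in\cT^S$. Then $\prod_{B\in\Pi}P_B(y_B)\le2P_S(y)$.
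\end{lemma}
\begin{proof}
Say that $w$ \emph{sees} the pairs that contain $w$ or lie inside $N(w)$. Take independent graphs $G_B\sim G(n,p)$ for $B\in\Pi$, and record for each $B$ the states of the pairs seen by its vertices in $G_B$. Call the records compatible if every pair seen by two blocks is a non-edge in both. Compatible records are at least as likely to occur together in one graph as in independent graphs, because each shared non-edge is then paid for only once. So it suffices to show that, given the neighborhoods $y$, the records are compatible with probability at least $\frac12$.

Given $y$, the law of $G_B$ is invariant under permutations of $[n]\setminus B$. Let $w\in B$ and $w'\in B'\ne B$. The probability that $w'\in N_{G_B}(w)$ is at most $3p$. The vertex $w$ sees at most $3npL$ edges of $G_B$. Each one that avoids $B'$ lies inside $N_{G_{B'}}(w')$ with probability at most $9p^2$. Incompatibility requires one of these events for some $w,w'$, so its probability is $O(D^2(p+Lnp^3))=o(1)$.
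\end{proof}

\subsection{Cumulants of neighborhoods}
Let $R=\{1,2\}$. Fix $T\supseteq R$ with $k=|T|\le D+2$, and take independent copies $(A^a)_{a\in T}$ of $A$. For a nonempty set $B\subseteq T$, define a graph $G^B$ by reading each pair $e$ from a copy $A^a$ with $a\in B$, as follows.
\begin{itemize}
\item If $e$ meets $B$, then $a=\min(e\cap B)$. This determines the neighbor sets $N^B(w)$ for $w\in B$.
\item Otherwise, $a$ is the least element of $B$ with $e\subseteq N^B(a)$, or $\min B$ if there is none.
\end{itemize}
Then $G^B\sim G(n,p)$, and disjoint sets $B$ give independent graphs.

In what follows, $\Pi$ ranges over the partitions of $T$ that keep $R$ in one block. Let $Y^\Pi_w$ be the neighborhood of $w$ in $G^B$, where $w\in B\in\Pi$. Let $x=A_{12}-p$, which in this coupling means $A^1_{12}-p$. Define the signed measure
\[
\kappa_T=\sum_\Pi\mu(\Pi)\,\E\big[x\,\delta_{Y^\Pi}\big],
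\]
where $\delta_y$ is the point mass at $y$. Apply Lemma \ref{lem:mobius}(a), treating $x\,\delta_{Y_R}$ as a single variable. For $|S|\le D$ this gives
\begin{equation}\label{eq:momcum}
\E\big[x\,\delta_{Y_{S\cup R}}\big]=\sum_{R\subseteq T\subseteq S\cup R}\kappa_T\otimes P_{S\setminus T}.
\end{equation}

For $z\notin T$, the \emph{type} of $z$ is $\{a\in T:A^a_{az}=1\}$. Let $X_0$ be the set of vertices whose type has at least two elements. Its size is binomial with mean at most $k^2\lambda$, so
\begin{equation}\label{eq:X0}
\Pp(|X_0|>L)\le e^{-L}.
\end{equation}
For a graph $y$, define the probability measure
\[
M(y)=Q+(1-\epsilon)\one_\cT(y)(\delta_y-Q).
\]
This corrupts a typical neighborhood with probability $\epsilon$, and an atypical one always. We extend $M$ linearly to measures and apply it coordinatewise to products. Let
\[
\bar\kappa_T=\sum_\Pi\mu(\Pi)\,\E\Big[x\,\one\{|X_0|\le L\}\bigotimes_{w\in R}M(Y_w^\Pi)\otimes\bigotimes_{w\in T\setminus R}\big(M(Y_w^\Pi)-Q\big)\Big].
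\]
For a measure $\nu$, let $\|\nu\|$ be the $L^2$ norm of its density with respect to the appropriate power of $Q$. The following estimate is proved in Section \ref{sec:cumulants}.

\begin{proposition}\label{prop:cum}
For $2\le k\le D+2$ we have $\|\bar\kappa_T\|^2\le n^{5/4-k-k/5000}$.
\end{proposition}

\subsection{Proof of the lower bound}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that every $f$ of degree at most $D$ satisfies
\begin{equation}\label{eq:goal}
|\E[xf]|^2\le n^{-\delta}p(1-p)\,\|f\|_2^2 .
\end{equation}
Applied to $f-p$, this gives $\E(f-A_{12})^2\ge(1-n^{-\delta})p(1-p)$. By expanding each term of $f$, we may write $f=\sum_{|S|\le D}f_S(\tY_S)$, where $f_S$ has $Q$-mean zero in each of its coordinates.

\emph{Step 1: a crude bound on the terms.} Let $\eta_w=-(1-\epsilon)/\epsilon$ if $w$ is corrupted, and $\eta_w=1$ otherwise. These variables have mean zero, and
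\[
\E\Big[f\prod_{w\in T}\eta_w\,\Big|\,G\Big]=\sum_{S\supseteq T}(1-\epsilon)^{|S|}f_S(Y_S).
\]
For $|T|\le D$, the left side has $L^2$ norm at most $\epsilon^{-D}\|f\|_2$. Inclusion--exclusion over $T$ gives
\begin{equation}\label{eq:crude}
\|f_S(Y_S)\|_2\le n^{O(D)}\|f\|_2 .
\end{equation}

\emph{Step 2: removing atypical neighborhoods.} Generate the corruption in two independent rounds. In round $i$, the neighborhood of $w$ is replaced by a sample $Y_w^{(i)}\sim Q$ if $\xi^{(i)}_w=1$. Here $\xi_w^{(i)}$ is Bernoulli with mean $\epsilon_0$, where $(1-\epsilon_0)^2=1-\epsilon$, so that $\epsilon_0\ge\epsilon/2$. Let
\[
W=\sum_{B\subseteq\cB,\ |B|\le D}\ \prod_{w\in B}\Big(\frac{\xi^{(1)}_w}{\epsilon_0}-1\Big).
\]
Define $Y^*$ in the same way as $\tY$, but with $\xi_w^{(1)}$ set to $1$ for all $w\in\cB$. Given $G$, the $Y_w^*$ are independent with laws $M(Y_w)$. If $\Phi$ depends only on $G$ and the second round, then
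\begin{equation}\label{eq:W}
\E\big[W\Phi f_S(\tY_S)\big]=\E\big[\Phi f_S(Y_S^*)\big].
\end{equation}
Indeed, the terms of $W$ with $B\not\subseteq S$ contribute zero, and the others sum to $\prod_{w\in\cB\cap S}\xi_w^{(1)}/\epsilon_0$.

Given $G$, the terms of $W$ are orthogonal, so $\E[(W-1)^2\mid G]\le\sum_{j=1}^D\binom{|\cB|}{j}\epsilon_0^{-j}$. This is always at most $n^{O(D)}$, and its mean is at most $n^{-20\delta}$ by Lemma \ref{lem:bad}. By symmetry, $\E[A_{12}(W-1)^2]=\E[e(G)(W-1)^2]/\binom n2$. Also $e(G)\le2p\binom n2$ except with probability $e^{-n}$. Since $x^2\le A_{12}+p^2$, we conclude that
\begin{equation}\label{eq:Wnorm}
\E[x^2(W-1)^2]\le3p\,n^{-20\delta},\qquad \E W^2\le2 .
\end{equation}

\emph{Step 3: imitating $x$ with corrupted neighborhoods.} Let $g_T$ be the density of $\bar\kappa_T$, and put
\[
Z=\sum_{T\supseteq R,\ |T|\le D+2}Z_T,\qquad Z_T=g_T\big(Y_T^{(2)}\big)\prod_{w\in T}\frac{\xi_w^{(2)}}{\epsilon_0}.
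\]
The function $g_T$ has mean zero in each coordinate outside $R$, so the $Z_T$ are orthogonal. By Proposition \ref{prop:cum},
\begin{equation}\label{eq:Z}
\E Z^2=\sum_T\epsilon_0^{-|T|}\|\bar\kappa_T\|^2\le\sum_{k\ge2}n^{k-2}(2n^\delta)^kn^{5/4-k-k/5000}\le n^{-3/4}.
\end{equation}
For the same reason, $\E[Z_Tf_S(Y_S^*)]=0$ unless $T\subseteq S\cup R$. In that case it equals $\int f_S\,d(\bar\kappa_T\otimes MP_{S\setminus T})$. On the other hand, \eqref{eq:momcum} gives
\[
\E[xf_S(Y^*_S)]=\sum_{R\subseteq T\subseteq S\cup R}\int f_S\,d(M\kappa_T\otimes MP_{S\setminus T}).
\]
Subtracting $Q$ in a coordinate of $T\setminus R$ does not change the integral of $f_S$. So the two expressions differ only through the event $|X_0|>L$. Moreover, integrating a coordinate of $f_S$ against $M(y)$ evaluates it at $y$ and multiplies it by $(1-\epsilon)\one_\cT(y)$. Hence
\[
\big|\E[(x-Z)f_S(Y_S^*)]\big|\le\sum_{T}\sum_\Pi|\mu(\Pi)|\,\E\Big[\big|f_S\one_{\cT^S}\big|\big(Y^\Pi_{T\cap S},Y'_{S\setminus T}\big)\,\one\{|X_0|>L\}\Big],
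\]
where $Y'_{S\setminus T}\sim P_{S\setminus T}$ is independent of the copies. The argument of $f_S$ has law $\bigotimes_BP_B$ for a partition of $S$. By the Cauchy--Schwarz inequality, \eqref{eq:X0} and Lemma \ref{lem:glue}, each expectation is at most $2e^{-L/2}\|f_S(Y_S)\|_2$. Summing over $S$ and using \eqref{eq:crude} and \eqref{eq:W}, we obtain
\[
|\E[(x-Z)Wf]|\le n^{O(D)}e^{-L/2}\|f\|_2\le n^{-1}\|f\|_2 .
\]

Finally, write $x=x(1-W)+ZW+(x-Z)W$. The variables $Z$ and $W$ are independent, so \eqref{eq:Wnorm} and \eqref{eq:Z} give
\[
|\E[xf]|\le\big(\sqrt{3p}\,n^{-10\delta}+2n^{-3/8}+n^{-1}\big)\|f\|_2 .
\]
Since $p\ge n^{-1/2}$, this proves \eqref{eq:goal}.
\end{proof}

\section{Bounding the cumulants}\label{sec:cumulants}
For a nonempty simple graph $H$, define
\[
r(H)=\frac12\min\Big\{2,\ \max_{\emptyset\ne F\subseteq H}\big(e(F)-|F|\big)\Big\}\in\Big\{-\frac12,0,\frac12,1\Big\},
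\]
and let $r(\emptyset)=-\frac12$. Thus $r(H)=-\frac12$ exactly when $H$ is a forest. We write $\Poi_\zeta(c)=e^{-\zeta}\zeta^c/c!$, also for complex $\zeta$, and we let $Q_\ell$ be the law of the isomorphism class of $G(\ell,p)$.

\subsection{Planting a subgraph in one neighborhood}
The first lemma shows that $r(H)$ measures how visible a planted copy of $H$ is.

\begin{lemma}\label{lem:plant}
Let $|\ell-np|\le L\sqrt{np}$, and let $I\subseteq C\subseteq V\subseteq[\ell]$ with $|V|\le2L$. Let $H$ be a graph on $C$ satisfying (T3), and let $(\Lambda_a)_{a\in I}$ be disjoint subsets of $V\setminus C$ of sizes $c_a\le L$. Condition $G(\ell,p)$ on the following event: the edges inside $V$ are exactly those of $H$ and those joining each $a\in I$ to $\Lambda_a$, and no vertex of $I$ has a neighbor outside $V$. Then the density $g$ of its isomorphism class with respect to $Q_\ell$ satisfies
\[
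\|g-1\|_{L^2(Q_\ell)}^2\le n^{r(H)+O(\delta)(|C|+1)}\prod_{a\in I}\Poi_\lambda(c_a)^{-1}.
\]
\end{lemma}
\begin{proof}
Let $s=|C|$. Let $\cE$ be the weaker event that $H$ is present and each $a\in I$ has exactly $c_a$ neighbors outside $C$. Let $g'$ be the density obtained by conditioning on $\cE$.

Given $\cE$, these neighbor sets are disjoint with probability $1-O(L^2/\ell)=1-O(L^2p)$. Extend their union with $C$ to a set of size $|V|$ by a fixed rule. With probability $1-O(L^2p)$ this set spans no further edge, and given this, the graph is a relabeling of the one in the statement. Hence $g\le(1+O(L^2p))g'$.

Let $\sigma$ be a uniform permutation of $[\ell]$. Then
\[
\|g'\|^2=\E_\sigma\frac{\Pp(\cE\cap\sigma\cE)}{\Pp(\cE)^2},\qquad \Pp(\cE)=p^{e(H)}\prod_{a\in I}b(c_a),
\]
where $b$ is the mass function of $\mathrm{Bin}(\ell-s,p)$. For $c\le L$ we have $b(c)=(1+o(1))\Poi_\lambda(c)$.

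Fix $\sigma$. Let $U=C\cup\sigma C$, and let $F=H\cap\sigma H$, a subgraph of $H$ on the vertex set $C\cap\sigma C$. The graph $H\cup\sigma H$ is present with probability $p^{2e(H)-e(F)}$. Condition on the graph induced on $U$, and keep one degree constraint for each vertex of $I\cup\sigma I$. Such a constraint asks for exactly $c_a-t$ neighbors outside $U$, where $t$ counts the neighbors of the vertex in $U\setminus C$, or in $U\setminus\sigma C$ for a constraint from $\sigma\cE$. The constraints are independent. Comparing consecutive binomial probabilities shows that each holds with probability at most $(1-p)^{-s}(4L)^tb(c_a)$.

Each edge inside $U$ is counted at most twice in the sum of the numbers $t$. The edges outside $H\cup\sigma H$ therefore contribute an expected factor of at most $(1+16L^2p)^{2s^2}=1+O(L^4p)$. The edges of $H\cup\sigma H$ are not counted at all if $C\cap\sigma C=\emptyset$, and otherwise contribute at most $(4L)^{4e(H)}$. We obtain
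\[
\frac{\Pp(\cE\cap\sigma\cE)}{\Pp(\cE)^2}\le\big(1+O(L^4p)\big)\times
\begin{cases}
1&\text{if }C\cap\sigma C=\emptyset,\\
p^{-e(F)}(4L)^{4e(H)}\prod_{a\in I}b(c_a)^{-1}&\text{otherwise.}
\end{cases}
\]
Now $\Pp(|C\cap\sigma C|=j)\le(s^2/\ell)^j\le(2s^2)^jn^{-j/2}$ and $p^{-1}\le n^{1/2}$. By (T3), a nonempty $F$ satisfies $e(F)-|F|\le2r(H)+\theta(s+1)$, and $e(H)\le5s$. Summing over $1\le j\le s$ gives
\[
\|g\|^2\le1+n^{-1/2+O(\delta)}+n^{r(H)+O(\delta)(s+1)}\prod_{a\in I}\Poi_\lambda(c_a)^{-1}.
\]
The lemma follows because $\|g-1\|^2=\|g\|^2-1$ and $r(H)\ge-\frac12$.
\end{proof}

\subsection{A combinatorial inequality}
Let $J$ be a loopless multigraph on a disjoint union $T\cup X$, where $R\subseteq T$ and $|T|=k$. The \emph{link} of $w\in T$ is the simple graph induced by its neighbors in $J$. Let $\Gamma(J)$ be the graph on $T$ in which $w,w'$ are adjacent if they are adjacent in $J$, or if their links share an edge inside $X$. For $w\in T\setminus R$, let $r_w$ be the value of $r$ on the link of $w$. For $w\in R$, let $r_w$ be the larger of this value and $0$.

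\begin{lemma}\label{lem:comb}
Suppose that $\Gamma(J)$ is connected, and that each vertex of $X$ has two distinct neighbors in $T$ and degree at least $3$. Let $m=e(J)$, where edges and degrees are counted with multiplicity. Then
\[
\Delta:=k+2|X|+\sum_{w\in T}r_w-m\le\frac54-\frac m{2000}.
\]
\end{lemma}
\begin{proof}
Assign each edge between $X$ and $T$ to its end in $X$, and split each edge inside $X$ between its ends. This shows that $m\ge\frac52|X|$, and so
\begin{equation}\label{eq:easy}
\Delta\le2k-\frac m5 .
\end{equation}
We will also prove that
\begin{equation}\label{eq:hard}
\Delta\le1\qquad\text{and}\qquad\Delta\le2-\frac k{20}+\frac m{400}.
\end{equation}
Eliminating $k$ between \eqref{eq:easy} and the second inequality gives $\Delta\le2-m/410$. Averaging this with $\Delta\le1$, with weights $\frac14$ and $\frac34$, proves the lemma.

The proof of \eqref{eq:hard} does not use the assumption of degree at least $3$. Delete parallel edges, and delete every edge inside $X$ that lies in at most one link. Each deletion lowers $\sum_wr_w$ by at most $\frac12$, so it increases $\Delta$, and it leaves $\Gamma(J)$ unchanged. We may therefore assume that $J$ is simple and that every edge inside $X$ lies in at least two links.

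For a graph $U$, let $\Psi(U)$ be $|U|$ minus the dimension of the cycle space of $U$. Adding an edge does not increase $\Psi$. The cycle space of $U\cap K$ is the intersection of those of $U$ and $K$, so
\begin{equation}\label{eq:submod}
\Psi(U\cup K)\le\Psi(U)+\Psi(K)-\Psi(U\cap K).
\end{equation}
The cone over $F$ has $\Psi=1+|F|-e(F)$. Since $J$ is connected, $\Delta=\Psi(J)+1-\sum_w(1-r_w)$.

Let $n_1$ and $n_{1/2}$ count the vertices with $r_w=1$ and $r_w=\frac12$. Let $n_f$ count the vertices of $T$ whose link is a forest, and let $n_0$ count the remaining vertices of $T$. Let $I_1$ be a largest set of pairwise non-adjacent vertices with $r_w=1$. Starting from the empty graph, we build $J$ in four stages, calling the current subgraph $U$.

\emph{Stage 1.} For each $w$ with $r_w>0$, choose a minimal subgraph $F_w$ of its link with $e(F_w)-|F_w|\ge2r_w$, and let $K_w$ be the cone over $F_w$ with apex $w$. By minimality, equality holds, and every subgraph $F\subseteq F_w$ has $e(F)-|F|\le2r_w$. So $\Psi(K_w)=1-2r_w\le0$, and every subgraph of $K_w$ containing $w$ has $\Psi\ge1-2r_w$. Every subgraph avoiding $w$ has $\Psi\ge0$, since each of its components has a cycle space of dimension at most $3$. By \eqref{eq:submod}, adding $K_w$ never increases $\Psi(U)$, and it lowers $\Psi(U)$ by at least $1$ if $r_w=1$ and $w\notin U$. Add all these cones, starting with those of $I_1$. Then $\Psi(U)\le-|I_1|$.

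\emph{Stage 2.} While some $w\in T\setminus U$ has a cycle in its link, let $K$ be the cone over this cycle with apex $w$. If the cycle lies inside $X$, one of its edges is also in the link of another vertex $w'\in T$, and we enlarge $K$ by $w'$ and its two edges to that edge. In both cases $K$ contains two vertices of $T$, $\Psi(K)=1$, and every nonempty subgraph of $K$ has $\Psi\ge1$. So adding $K$ increases $\Psi(U)$ by $1$ if $K$ is disjoint from $U$, and does not increase it otherwise. The increase is at most $\frac12$ per new vertex of $T$.

\emph{Stage 3.} Add the remaining vertices of $T$, whose links are forests, as isolated vertices. Now $\Psi(U)\le-|I_1|+n_0/2+n_f$, and every component of $U$ meets $T$.

\emph{Stage 4.} While $U$ is disconnected, some edge $ww'$ of $\Gamma(J)$ joins two of its components. Let $K$ be the edge $ww'$ of $J$, or the union of two triangles $wzz'$ and $w'zz'$ of $J$. Then $\Psi(K)=2$. Also $\Psi(U\cap K)\ge2$, because $U\cap K$ has at least two components and each has $\Psi\ge1$. So adding $K$ does not increase $\Psi(U)$. Once $U$ is connected, add each missing vertex of $X$ with two edges to $T$, and then add all missing edges. This does not increase $\Psi(U)$ either.

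Let $\rho\le\min\{2,n_f\}$ count the vertices of $R$ whose link is a forest. Then $\sum_w(1-r_w)=\frac12n_{1/2}+n_0+\frac32n_f-\frac12\rho$, and hence
\[
\Delta\le1-|I_1|-\frac{k-n_1-\rho}2 .
\]
This gives $\Delta\le1$. To bound $|I_1|$, keep each vertex with $r_w=1$ with probability $\frac1{20}$ and delete one end of each surviving edge. This shows that $|I_1|\ge n_1/20-m/400$, and the second inequality in \eqref{eq:hard} follows.
\end{proof}

\subsection{Summing over configurations}
\begin{proof}[Proof of Proposition \ref{prop:cum}]
Let $\cL$ consist of the set $X_0$ and the values of all copies $A^a$ on all pairs inside $T\cup X_0$. We only consider outcomes with $|X_0|\le L$. Let $J_0$ be the multigraph on $T\cup X_0$ that has an edge on the pair $e$, labeled $a$, whenever $A^a_e=1$. We include the edge on $\{1,2\}$ labeled $1$ regardless of the value of $A^1_{12}$.

Call $z\in X_0$ \emph{plain} if it has degree $2$ in $J_0$. Its only edges then come from its type, which has two elements. Let $c_{ww'}$ be the number of plain vertices of type $\{w,w'\}$. Let $X$ be the set of vertices of $X_0$ that are not plain, and let $J=J_0[T\cup X]$. Every vertex of $X$ has two distinct neighbors in $T$ and degree at least $3$ in $J$.

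\emph{Step 1: only connected configurations contribute.} Suppose that $T$ splits into nonempty sets $T_1\supseteq R$ and $T_2$ with no edge of $\Gamma(J)$ between them. We claim that each $w\in B\cap T_i$ has the same neighborhood in $G^B$ and in $G^{B\cap T_i}$.

All copies vanish on pairs between $T_1$ and $T_2$. So $w$ has the same neighbor set in both graphs, and this set avoids $T_{3-i}$. A pair $e$ inside it is read from the same copy in both graphs, unless $e\subseteq N^B(w')$ for some $w'\in B\cap T_{3-i}$. In that case $e$ avoids $T$, so $e\subseteq X_0$. If some copy were $1$ on $e$, then $e$ would be an edge inside $X$ in the links of both $w$ and $w'$, which is impossible. So all copies vanish on $e$, and the claim follows.

Thus $Y^\Pi$ depends only on $\Pi\wedge\{T_1,T_2\}$. By Lemma \ref{lem:mobius}(b), these outcomes contribute nothing to $\bar\kappa_T$. If $\Gamma(J)$ is connected for neither part of such a split we are in this case, since $1$ and $2$ are always adjacent; so from now on $\Gamma(J)$ is connected.

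\emph{Step 2: the neighborhoods given $\cL$.} Fix $\Pi$ and $\cL$. The $n'=n-k-|X_0|$ vertices outside $T\cup X_0$ have independent types. Each has type $\{w\}$ with probability $q=p/(1-p+kp)$ for each $w\in T$, and otherwise has empty type. Let $d_w$ be the number of vertices of type $\{w\}$, and call these the private vertices of $w$.

Let $w\in B\in\Pi$. Its neighbors in $G^B$ are its private vertices and the set $V_w=N^B(w)\cap(T\cup X_0)$, which has size at most $2L$. The set $V_w$ and the graph on it are determined by $\cL$. Put $C_w=V_w\cap(T\cup X)$ and $I_w=V_w\cap B$, and let $H_w$ be the graph induced on $C_w$. It is a subgraph of the link of $w$ in $J$.

A plain vertex of type $\{w,a\}$ is adjacent to $a$ if $a\in I_w$, and has no other neighbor in $V_w$. No vertex of $I_w$ is adjacent to a private vertex of $w$. Every other pair in $N^B(w)$ that contains a private vertex is read from $A^w$, and has not been conditioned on. So given $\cL$ and $(d_w)$, the $Y_w^\Pi$ are independent. The law $\nu_{w,\ell}$ of $Y_w^\Pi$ is that of the conditioned graph in Lemma \ref{lem:plant}, with $\ell=|V_w|+d_w$, $H=H_w$ and $c_a=c_{wa}$.

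The numbers $d_w$ are multinomial, and we separate them with Cauchy's formula. Put $z=n'e^{it}$ and $h(t)=n'!\,e^zz^{-n'}/(2\pi)$. Extracting a coefficient of $e^{z(1-kq)}$ shows that
\[
\Pp\big((d_w)=(j_w)\mid\cL\big)=\int_{-\pi}^\pi h(t)\prod_{w\in T}\Poi_{zq}(j_w)\,dt .
\]
The law of $Y^\Pi$ given $\cL$ is therefore
\begin{equation}\label{eq:mixture}
\int_{-\pi}^\pi h(t)\bigotimes_{w\in T}\nu_w^t\,dt,\qquad\text{where}\quad \nu_w^t=\sum_{j\ge0}\Poi_{zq}(j)\,\nu_{w,|V_w|+j}.
\end{equation}
Each $\nu_w^t$ is a complex measure of total mass $1$. By Stirling's formula, $|h(t)|\le\sqrt n\,e^{-n'(1-\cos t)}$, and so $\int|h|=O(1)$.

\emph{Step 3: the norm given $\cL$.} Let $s_w\ge1$ be the number of neighbors of $w$ in $J$. For a large absolute constant $C_0$, set
\[
\beta_w=n^{r_w/2+C_0\delta s_w}\prod_{a\in T:\ wa\in E(J)}\Poi_\lambda(c_{wa})^{-1/2}.
\]
If $H_w$ fails (T3), then $M\nu_w^t=Q$. Otherwise, the restriction of $\nu_w^t$ to $\cT$ has density $u(y)=a_t(\ell)g_\ell(y)\one_\cT(y)$ with respect to $Q$. Here $\ell=|y|$, the density $g_\ell$ is the one in Lemma \ref{lem:plant}, and
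\[
a_t(\ell)=\frac{\Poi_{zq}(\ell-|V_w|)}{\Pp(\mathrm{Bin}(n-1,p)=\ell)}.
\]
The density of $M\nu_w^t-Q$ is $1-\epsilon$ times the centered version of $u$. Hence $\|M\nu_w^t-Q\|\le\|u-1\|$.

Suppose first that $|t|\le L/\sqrt n$. Then $zq=np(1+\eta)$ with $|\eta|\le n^{-1/2+O(\delta)}$. For $\ell$ satisfying (T1) and $j=\ell-|V_w|$, we have
\begin{align*}
\log\frac{\Poi_{zq}(j)}{\Poi_{np}(j)}&=O\big(|j-np||\eta|+np|\eta|^2\big),\qquad
\log\frac{\Poi_{np}(j)}{\Poi_{np}(\ell)}=O\Big(\frac{L^2}{\sqrt{np}}\Big),\\
\log\frac{\Poi_{np}(\ell)}{\Pp(\mathrm{Bin}(n-1,p)=\ell)}&=O(L^2p+np^3).
\end{align*}
So $|a_t(\ell)-1|\le n^{-1/4+O(\delta)}$, and
\[
\|u-1\|\le2\max_\ell\|g_\ell-1\|_{L^2(Q_\ell)}+n^{-1/4+O(\delta)}+Q(\cT^c)^{1/2},
\]
where the maximum is over $\ell$ satisfying (T1). By Lemmas \ref{lem:bad} and \ref{lem:plant}, and since $r_w\ge-\frac12$, we get $\|M\nu_w^t-Q\|\le\beta_w/2$. For $w\in R$ we have $r_w\ge0$, so also $\|M\nu_w^t\|\le\beta_w$.

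For larger $|t|$ we use $|a_t|\le e^{np(1-\cos t)}a_0$. The same bounds then hold with an extra factor of $ne^{np(1-\cos t)}$ for each $w$. These values of $t$ are negligible, because
\[
\int_{L/\sqrt n<|t|\le\pi}|h(t)|\,n^ke^{knp(1-\cos t)}\,dt\le n^{k+1}e^{-\Omega(L^2)}=o(1).
\]
The norm of a product measure is the product of the norms. So \eqref{eq:mixture} and the triangle inequality give
\begin{equation}\label{eq:sum}
\|\bar\kappa_T\|\le O(k^k)\,\E\Big[|x|\,\one\{|X_0|\le L,\ \Gamma(J)\text{ connected}\}\prod_{w\in T}\beta_w\Big].
\end{equation}

\emph{Step 4: the sum.} Fix a value of $J$, including its edge labels, with $m$ edges. Fix also the numbers $c_{ww'}$ for the adjacent pairs $w,w'\in T$. Below, $\prod_{ww'}$ runs over these pairs. This outcome requires two things:
\begin{itemize}
\item[(i)] $m-1$ specified variables other than $A_{12}^1$ are equal to $1$;
\item[(ii)] for each adjacent pair, exactly $c_{ww'}$ vertices outside $T\cup X$ have type $\{w,w'\}$.
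\end{itemize}
These two events and $x$ are independent, and $\E|x|\le2p$. Let $k'\le k^2$ be the number of adjacent pairs, and let $p'=p^2(1-p)^{k-2}$. The multinomial probability of (ii) is at most
\[
(1-k'p')^{n-3L}\prod_{ww'}\frac{\lambda^{c_{ww'}}}{c_{ww'}!}\le2\prod_{ww'}\Poi_\lambda(c_{ww'}).
\]
This cancels the Poisson factors in $\prod_w\beta_w$, where each pair appears twice with exponent $-\frac12$. Since $\sum_ws_w\le2m$, the outcome contributes at most $4p^mn^{\sum_wr_w/2+O(\delta)m}$ to the expectation in \eqref{eq:sum}.

For given $|X|$ and $m$, there are at most $n^{|X|}(4kL^2)^m(L+1)^m=n^{|X|+O(\delta)m}$ outcomes. We have $p\le n^{-1/2+\delta}$, and $m\ge k-1\ge k/2$ because $J$ is connected. By Lemma \ref{lem:comb},
\[
|X|-\frac m2+\frac12\sum_wr_w\le\frac12\Big(\frac54-k\Big)-\frac m{4000}.
\]
Summing over $|X|\le m$ and $m\ge k/2$, and absorbing $O(k^k)$ into $n^{O(\delta)m}$, we obtain
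\[
\|\bar\kappa_T\|\le n^{(5/4-k)/2}\sum_{m\ge k/2}n^{-m/4000+O(\delta)m}\le n^{(5/4-k)/2-k/10000},
\]
provided that $\delta$ is small enough.
\end{proof}

\section{Conclusion and Open Problems}
We have studied the computational side of shotgun assembly from $1$-neighborhoods. With a vanishing fraction of corrupted neighborhoods, recovery remains possible up to $\alpha=\frac12$. It is efficient beyond $\alpha=\frac13$, and estimators of degree $n^\delta$ fail on an interval of exponents below $\frac12$. Several questions remain.
\begin{enumerate}
\item Does Theorem \ref{thm:main} hold for $\epsilon=0$? Our proof uses the corrupted neighborhoods in an essential way.
\item At which exponent do low-degree estimators stop working? Our results place it between $\frac{10}{29}$ and $\frac12-\delta$, and we do not expect either bound to be sharp.
\item Is there a similar barrier for $2$-neighborhoods, between the algorithm of \cite{JKRS} and the threshold $\alpha=\frac34$ of \cite{Chen}?
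\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Chen} Y. Chen. The second reconstruction transition for random graphs from 2-neighborhoods. arXiv:2611.07890, 2026.
\bibitem{DDL} J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erd\H{o}s-R\'enyi graphs. arXiv:2311.15931, 2023.
\bibitem{EGV} B. Even, C. Giraud and N. Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. arXiv:2507.07946, 2025.
\bibitem{GM} J. Gaudio and E. Mossel. Shotgun assembly of Erd\H{o}s-R\'enyi random graphs. \emph{Electron. Commun. Probab.} 27, article 5, 2022.
\bibitem{HW} J. Holmgren and A. S. Wein. Counterexamples to the low-degree conjecture. In \emph{Innovations in Theoretical Computer Science}, 2021.
\bibitem{Hop} S. B. Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.
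\bibitem{HT} H. Huang and K. Tikhomirov. Shotgun assembly of unlabeled Erd\H{o}s-R\'enyi graphs. \emph{Probab. Theory Related Fields}, 575--624, 2025. arXiv:2108.09636.
\bibitem{JKRS} T. Johnston, G. Kronenberg, A. Roberts and A. Scott. Shotgun assembly of random graphs. arXiv:2211.14218, 2022.
\bibitem{Kun} D. Kunisky. Low coordinate degree algorithms I: Universality of computational thresholds for hypothesis testing. arXiv:2403.07862, 2024.
\bibitem{MU} M. Mitzenmacher and E. Upfal. \emph{Probability and Computing}. Second edition, Cambridge University Press, 2017.
\bibitem{MR} E. Mossel and N. Ross. Shotgun assembly of labeled graphs. \emph{IEEE Trans. Netw. Sci. Eng.} 6, 2019.
\bibitem{SW} T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 2022.
\bibitem{SoW} Y. Sohn and A. S. Wein. Sharp phase transitions in estimation with low-degree polynomials. arXiv:2502.14407, 2025.
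\bibitem{Speed} T. P. Speed. Cumulants and partition lattices. \emph{Austral. J. Statist.} 25, 1983.
\bibitem{YSG} L. Yartseva, J. Elbert Sim\~oes and M. Grossglauser. Assembling a network out of ambiguous patches. In \emph{Allerton Conference on Communication, Control, and Computing}, 2016.
\end{thebibliography}

\end{document}
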